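\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ord}{ord}

\title{On factoriality of threefolds with non-ordinary isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We attach a weight to every isolated threefold hypersurface singularity, and we prove that a section of degree $d$ of a smooth projective fourfold is locally factorial when its weights add up to less than $(d-1)^2$. The bound improves for complete intersections. In $\PP^4$ it is attained by non-ordinary singularities of every multiplicity.
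\end{abstract}

\section{Introduction}

Let $Y\subset\PP^N$ be a smooth complex fourfold and let $X\in|\OO_Y(d)|$ have isolated singularities. By the Grothendieck--Lefschetz theorem, every line bundle on $X$ extends uniquely to $Y$. The same holds for Weil divisor classes exactly when $X$ is \emph{locally factorial}, that is, when all its local rings are UFDs. If $Y$ is a complete intersection, this amounts to unique factorization in the homogeneous coordinate ring of $X$ (\cite[Section 3]{PRS}), and $X$ is then called \emph{factorial}.

The nodal case is the best understood. Following work of Ciliberto and Di Gennaro (\cite{CD}), Cheltsov proved that a nodal hypersurface in $\PP^4$ with fewer than $(d-1)^2$ nodes is factorial (\cite{Ch}). Kosta obtained the bound $(d-1)(d+k-2)$ for $Y\subset\PP^5$ of degree $k\le d$ (\cite{Ko}). Sharp nodal bounds for complete intersections appear, under further assumptions, in \cite{CR} and \cite{Kl}. For higher multiplicities there is the following result of Polizzi, Rapagnetta and Sabatino (\cite[Theorem B]{PRS}), extended from complete intersections to all $Y$ by Park and Popa (\cite[Corollary 12.2]{PP}).

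\begin{theorem*}
If all singular points of $X$ are ordinary and their multiplicities satisfy $\sum m_p<d$, then $X$ is locally factorial.
\end{theorem*}

It is conjectured in \cite{PRS} that $\sum(m_p-1)^2<(d-1)^2$ suffices in $\PP^4$. Both statements fail for non-ordinary points: Koll\'ar found a non-factorial quartic with a single double point. For such singularities the defect of $X$ has cohomological descriptions (\cite{Ra}, \cite{PP}, \cite{JS}), and Lindner bounded from below the Tjurina number of a hypersurface with defect (\cite{Li}).

Our aim is a sharp criterion with no restriction on the type of the isolated singularities. The multiplicity is replaced by the following invariant.

\begin{definition}\label{def:weight}
Let $f$ be a local equation of $X$ at a singular point $p$. Take analytic coordinates $z_1,\dots,z_4$ on $Y$ centred at $p$, with rational weights $0<w_1\le w_2\le w_3\le w_4<1$. Put $f_i=\partial f/\partial z_i$ and $\rho=\max_i|z_i|^{1/w_i}$. These data are \emph{admissible} if, for some $c>0$,
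\begin{equation}\label{eq:adm}
\max_i\ \rho^{w_i}|f_i|\ \ge\ c\rho\qquad\text{on $X$ near $p$.}
\end{equation}
The \emph{weight} of $p$ is the infimum, over all admissible data,
\[
w(p)=\inf\frac{(2-w_3-w_4)^2}{4w_1w_2}.
\]
\end{definition}

Admissible data always exist (Proposition \ref{prop:weights}). Set $\sigma=\sum(d_i-1)$ if $Y$ is a complete intersection of multidegree $(d_1,\dots,d_c)$, and $\sigma=0$ otherwise.

\begin{theoremA}
Let $Y\subset\PP^N$ be a smooth fourfold and let $X\in|\OO_Y(d)|$ have arbitrary isolated singularities. If
\[
\sum_{p\in\Sing X}w(p)<(d-1)(d-1+\sigma),
\]
then $X$ is locally factorial. Points whose local ring is a UFD may be omitted from the sum.
\end{theoremA}

We give two explicit forms of this result. The \emph{\L ojasiewicz exponent} $\ell_p$ is the infimum of the numbers $\ell$ such that $|\nabla f|\ge c|z|^{\ell}$ on $X$ near $p$, for some $c>0$.

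\begin{theoremB}
If $\sum_p\ell_p^2<(d-1)(d-1+\sigma)$, then $X$ is locally factorial.
\end{theoremB}

An ordinary $m$-ple point has $\ell_p=m-1$, so the conjecture of \cite{PRS} is the special case of ordinary points in $\PP^4$. For semi-quasihomogeneous points one can do considerably better. We normalize their weights $w_1\le\dots\le w_4<1$ so that the principal part has degree $1$.

\begin{theoremC}
\begin{itemize}
\item[$\boldsymbol{(i)}$] If the singular points of $X$ are semi-quasihomogeneous and
\[
\sum_p\frac{(2-w_3-w_4)^2}{4w_1w_2}<(d-1)(d-1+\sigma),
\]
then $X$ is locally factorial.
\item[$\boldsymbol{(ii)}$] Let $d,m\ge2$, and let $\alpha\ge\beta\ge m-1$ be divisors of $d-1$. There is a non-factorial hypersurface of degree $d$ in $\PP^4$ whose singular locus consists of $(d-1)^2/(\alpha\beta)$ semi-quasihomogeneous points, each of multiplicity $m$ and weight $\alpha\beta$.
\end{itemize}
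\end{theoremC}

Thus in $\PP^4$ the bound cannot be raised, and the weights of these points cannot be lowered. Koll\'ar's quartic also lies exactly on the boundary: its singular point has weight $9$. We do not prove that $w(p)$ is optimal for every singularity. When $\sigma>0$, we only know that the bound is optimal up to a constant independent of $d$.

The paper is organized as follows. Section \ref{sec:prel} lists the results that we quote. In Section \ref{sec:fact} a non-Cartier divisor is turned into a linear dependence among jets at the singular points, as in the defect formula for nodes (\cite{Cy}). Section \ref{sec:CB} studies such dependences. We project to a plane, as in \cite{Ch} and \cite{Ko}, and find a curve of low degree by Reider's method (\cite{Re}). The main step lifts this curve by differentiating with respect to the projection. It uses the equations of John (\cite{Jo}) from integral geometry, and the obstruction to them turns out to be a logarithmic $1$-form. Section \ref{sec:appl} contains the proofs of the criteria, and Section \ref{sec:ex} the examples.

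\bigskip
\noindent\textbf{Notation and conventions.} Given coordinates with weights, the \emph{order} of a Laurent series is the least weight of its monomials. Weights depend on the point, although the notation does not show it. We write $t_+=\max(t,0)$, and $R_k$ for the space of forms of degree $k$ in $x_0,\dots,x_N$.

\section{Preliminaries}\label{sec:prel}

\begin{theorem}[Serre, Bogomolov]\label{thm:serre}
Let $Z\subset\PP^2$ be a finite scheme. Assume that a generating section of $\mathcal{E}xt^2(\OO_Z,\OO(-n))$ maps to zero in $H^2(\PP^2,\OO(-n))$. Then there is an extension
\[
0\to\OO(-n)\to\mathcal E\to\mathcal I_Z\to0
\]
with $\mathcal E$ locally free. If $n^2>4\deg Z$, then $\mathcal E$ has a saturated subsheaf $\OO(-r)$ with $r<n/2$.
\end{theorem}
\begin{proof}See \cite[Sections 3 and 4]{La1}.\end{proof}

\begin{theorem}[Bogomolov, Sommese]\label{thm:BS}
If $D$ is a simple normal crossing divisor on a smooth projective surface, then no invertible subsheaf of $\Omega^1(\log D)$ is big.
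\end{theorem}
\begin{proof}See \cite[Corollary 6.9]{EV}.\end{proof}

\begin{theorem}\label{thm:top}
\begin{itemize}
\item[$\boldsymbol{(i)}$] For a smooth variety $V$, the mixed Hodge structure $H^3(V)$ has weights $\ge3$, and every class in $F^2$ is represented by a closed form of type $(3,0)+(2,1)$.
\item[$\boldsymbol{(ii)}$] An affine threefold $V$, possibly singular, has $H^4(V,\CC)=0$.
\item[$\boldsymbol{(iii)}$] The link of an isolated threefold hypersurface singularity is simply connected.
\end{itemize}
\end{theorem}
\begin{proof}See \cite[Section 3.2]{De}, \cite[Section 3.1]{La2} and \cite[Theorem 5.2]{Mi}, respectively.\end{proof}

\begin{theorem}\label{thm:vol}
In a globally subanalytic family of sets of dimension at most $k$, all contained in one ball, the $k$-dimensional volumes are bounded.
\end{theorem}
\begin{proof}Combine uniform finiteness (\cite{DM}) with the Cauchy--Crofton formula; see \cite[Chapter 5]{YC}.\end{proof}

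We also use Stokes' formula for subanalytic chains (\cite{Pa}).

\section{Factoriality and residues}\label{sec:fact}

Let $X^\circ$ be the smooth locus of the normal threefold $X$. Put $\mathcal L=\omega_Y(2X)$, and let $\mathcal J\subset\OO_Y$ be the ideal locally generated by $f,f_1,\dots,f_4$. Choose a $C^\infty$ splitting $\xi$ of
\begin{equation}\label{eq:normal}
0\to T_{X^\circ}\to T_Y|_{X^\circ}\to\OO_{X^\circ}(X)\to0 .
\end{equation}
The form $\bar\partial\xi$ has values in $T_{X^\circ}(-X)$ and represents the extension class. Since $\mathcal L|_{X^\circ}=\Omega^3_{X^\circ}(X)$, contracting a local section $s$ of $\mathcal L$ with $\bar\partial\xi$ gives a $\bar\partial$-closed $(2,1)$-form $\Theta(s)$. Changing $\xi$ changes it by $\bar\partial$ of a $(2,0)$-form. In coordinates $\xi=\sum\xi_i\,\partial/\partial z_i$ with $\sum\xi_if_i=1$, and up to a universal constant
\begin{equation}\label{eq:theta}
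\Theta\Big(\frac{h\,dz_1\wedge\dots\wedge dz_4}{f^2}\Big)=h\sum_{(i,j,k,l)\in\mathfrak S_4}\operatorname{sgn}(i,j,k,l)\ \xi_i\,\bar\partial\xi_j\wedge dz_k\wedge dz_l .
\end{equation}

Let $S\subset X$ be an irreducible surface and $p\in\Sing X$. Let $\gamma_p$ be the boundary of the intersection of $S$ with a small compact subanalytic neighbourhood of $p$. For a germ $s\in\mathcal L_p$, define
\[
\lambda_p(s)=\int_{\gamma_p}\Theta(s).
\]
Forms of type $(3,*)$ vanish on $S$. Hence $\Theta(s)|_S$ is closed, and changing $\xi$ changes it by an exact form. By Stokes' formula, $\lambda_p$ depends neither on the neighbourhood nor on $\xi$, which need only be defined on a punctured neighbourhood of $p$. We extend $\gamma_p$ and $\lambda_p$ linearly to all Weil divisors $S$.

\begin{proposition}\label{prop:lambda}
\begin{itemize}
\item[$\boldsymbol{(i)}$] $\lambda_p$ vanishes on $\mathcal J\mathcal L_p$.
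\item[$\boldsymbol{(ii)}$] $\sum_p\lambda_p(s)=0$ for all $s\in H^0(Y,\mathcal L)$.
\item[$\boldsymbol{(iii)}$] If $\lambda_p=0$, then $S$ is Cartier at $p$.
\end{itemize}
\end{proposition}

\begin{proof}
$\boldsymbol{(i)}$ We have $\Theta(fs)=0$. The field $f_j\xi-\partial/\partial z_j$ is tangent to $X^\circ$ and its $\bar\partial$ is $f_j\bar\partial\xi$, so $\Theta(f_js)$ is $\bar\partial$-exact.

$\boldsymbol{(ii)}$ Apply Stokes' formula to $S$ with neighbourhoods of the singular points of $X$ removed.

$\boldsymbol{(iii)}$ Let $B$ be a small open ball around $p$ and $U=(X\cap B)\setminus\{p\}$. Since $X\cap B$ is Stein and has depth $3$ at $p$, functions on $U$ extend to $B$ and $H^1(U,\OO)=0$. So the connecting map $H^0(U,\OO)\to H^1(U,T_U)\cong H^1(U,\Omega^2_U)$ of \eqref{eq:normal} is onto. In other words, every $\bar\partial$-closed $(2,1)$-form on $U$ equals some $\Theta(s)$ up to a $\bar\partial$-exact form. As $\lambda_p=0$, every closed form of type $(3,0)+(2,1)$ on $U$ has integral zero over $\gamma_p$.

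Let $V\subset X$ be an affine neighbourhood of $p$ with $V\setminus\{p\}$ smooth; we may assume $U\subset V$. A pure Hodge structure of weight at least $3$ is spanned by $F^2$ and $\overline{F^2}$. By Theorem \ref{thm:top}(i) and induction on the weight filtration, so is $H^3(V\setminus\{p\},\CC)$. Since $\gamma_p$ is real, it pairs to zero with this whole group. By Mayer--Vietoris and Theorem \ref{thm:top}(ii), the group surjects onto $H^3(U,\CC)$. Thus $\gamma_p$ is zero in $H_3(U,\mathbb Q)$.

On the link, $\gamma_p$ is Poincar\'e dual to $c_1(\OO_U(S))$, and $H^2(U,\mathbb Z)$ is torsion free by Theorem \ref{thm:top}(iii). So this Chern class vanishes, and $\OO_U(S)$ is trivial by the exponential sequence. The reflexive sheaf $\OO_X(S)$ is therefore free at $p$ analytically, and hence algebraically.
\end{proof}

\begin{proposition}\label{prop:order}
For admissible data at $p$, the functional $\lambda_p$ vanishes on all germs of order greater than $2-\sum w_i$.
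\end{proposition}

\begin{proof}
We may assume $S$ irreducible. For small general $\varepsilon>0$, compute $\lambda_p$ using
\[
\gamma_p=\partial\big(S\cap\{\rho\le\varepsilon\}\big),\qquad
\xi_i=\frac{\varepsilon^{2w_i}\bar f_i}{\sum_j\varepsilon^{2w_j}|f_j|^2}.
\]
Put $z_i'=\varepsilon^{-w_i}z_i$ and $\xi_i'=\varepsilon^{1-w_i}\xi_i$. On $\gamma_p$ we have $|z_i'|\le1$, and $|\xi'_i|\le1/c$ by \eqref{eq:adm}. The images $\Gamma_\varepsilon\subset\CC^8$ of $\gamma_p$ under the embeddings $(z',\xi')$ form a globally subanalytic family, because the weights are rational. By Theorem \ref{thm:vol} their volumes are bounded.

On $S$ we may replace $\bar\partial\xi_j$ by $d\xi_j$ in \eqref{eq:theta}. The integral then becomes
\[
\varepsilon^{\sum w_i-2}\int_{\Gamma_\varepsilon}h\sum\pm\,\xi'_i\,d\xi'_j\wedge dz'_k\wedge dz'_l .
\]
If $h$ has order $\kappa$, then $|h|=O(\varepsilon^\kappa)$ on $\gamma_p$. So the integral is $O(\varepsilon^{\kappa+\sum w_i-2})$. It does not depend on $\varepsilon$, hence it is zero when the exponent is positive.
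\end{proof}

\section{A Cayley--Bacharach-type result}\label{sec:CB}

Let $\Sigma\subset Y$ be finite. A \emph{dependence of degree $k$} on $\Sigma$ is a linear form $\mu$ on $\bigoplus_{p\in\Sigma}\OO_Y(k)_p$ which involves only finite jets and vanishes on the image of $R_k$. For $h\in R_j$, the product $h\mu=\mu(h\,\cdot)$ is a dependence of degree $k-j$. At each $p\in\Sigma$ fix coordinates $z_1,\dots,z_4$, weights $0<w_1\le\dots\le w_4$ and a number $\nu_p>0$.

\begin{theorem}\label{thm:CB}
Let $1\le a\le b$ be integers, put $n=a+b$, and assume
\begin{equation}\label{eq:small}
\sum_{p\in\Sigma}\frac{\nu_p^2}{4w_1w_2}<ab .
\end{equation}
Let $\mu_1,\dots,\mu_l$ be nonzero dependences of degree $n-3$. Assume that at each $p$ they are unit multiples of one another and vanish on germs of order greater than $\nu_p-w_1-w_2$. Then there are infinitely many $x\in\PP^N$ at which the vectors
\[
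(h_1(x),\dots,h_l(x)),\qquad h_k\in R_b,\quad \textstyle\sum_kh_k\mu_k=0,
\]
fail to span $\CC^l$.
\end{theorem}

The proof needs three lemmas on the plane. We state them over a field $K$ abstractly isomorphic to $\CC$. Let $y_0,y_1,y_2$ be coordinates on $\PP^2_K$, let $Q$ be a finite set of points and $W=\PP^2_K\setminus Q$. At each $q\in Q$ fix formal coordinates $v_1,v_2$ with weights $w_1,w_2$.

Elements of the local cohomology group $H^2_q(\OO)$ are finite sums $\sum_{i,j\ge1}c_{ij}v_1^{-i}v_2^{-j}$, and
\[
H^1(W,\OO(-m))=\ker\Big(\bigoplus_qH^2_q(\OO(-m))\to H^2(\PP^2,\OO(-m))\Big).
\]
The residue pairing identifies this space with the dependences of degree $m-3$ on $Q\subset\PP^2$. A class has order $\ge-\nu$ at $q$ if and only if it vanishes on germs of order greater than $\nu-w_1-w_2$.

Let $P_{-m}$ be the space of \emph{principal parts} on $W$, namely of global sections of the sheaf of rational sections of $\OO_W(-m)$ modulo regular ones. The kernel of the connecting map
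\[
\delta\colon P_{-m}\to H^1(W,\OO(-m))
\]
consists of the principal parts of homogeneous rational functions of degree $-m$. For a nonzero form $g$, the inclusion $\OO(-m)\subset g^{-1}\OO(\deg g-m)$ gives:
\begin{equation}\label{eq:unique}
\text{if $gu=0$, then $u=\delta\eta$ with $g\eta=0$; such an $\eta$ is unique if $\deg g<m$.}
\end{equation}

\begin{lemma}\label{lem:length}
Let $\OO=K[[v_1,v_2]]$, and let $u\in H^2_q(\OO)$ have order $\ge-\nu$, where $\nu>0$. If $gu=0$ for some $g\in\OO$ of order $s$, then
\[
\dim\OO u\le\frac{\nu^2-(\nu-2s)_+^2}{4w_1w_2}.
\]
In particular, $\dim\OO u\le\nu^2/(4w_1w_2)$ always holds.
\end{lemma}

\begin{proof}
The dimension of $\OO u$ is the rank of the bilinear form $(\phi,\phi')\mapsto u(\phi\phi')$. Let $\mathcal N(t)$ be the number of monomials of weight at most $t$. The ideal $I_t$ generated by $g$ and by the monomials of weight $>t$ has colength $\mathcal N(t)-\mathcal N(t-s)$. If $t+t'=\nu-w_1-w_2$, then $I_t$ and $I_{t'}$ are orthogonal, so the rank is at most the sum of their colengths. Take
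\[
t=\frac\nu2-\theta_1w_1-\theta_2w_2,\qquad t'=\frac\nu2-(1-\theta_1)w_1-(1-\theta_2)w_2,
\]
and average over $(\theta_1,\theta_2)\in[0,1]^2$. For any real $c$, the average of $\mathcal N(c-\theta_1w_1-\theta_2w_2)$ is the area $c_+^2/(2w_1w_2)$ of a triangle. This gives the bound.
\end{proof}

\begin{lemma}\label{lem:curve}
Let $0\ne u\in H^1(W,\OO(-n))$ have order $\ge-\nu_q$ at each $q$, where the $\nu_q>0$ satisfy \eqref{eq:small}. Then $gu=0$ for a nonzero form $g$ of degree $r<a$ whose orders $s_q$ satisfy
\begin{equation}\label{eq:t}
\sum_qt_q^2<(n-2r)^2,\qquad\text{where } t_q=\frac{(\nu_q-2s_q)_+}{\sqrt{w_1w_2}} .
\end{equation}
\end{lemma}

\begin{proof}
Let $Z$ be the scheme defined by the annihilator of $u$. Then $u$ is a section of $\mathcal Ext^2(\OO_Z,\OO(-n))$, and it generates this sheaf because the lengths agree. Lemma \ref{lem:length} gives $\deg Z<ab\le n^2/4$, so Theorem \ref{thm:serre} applies. The composite $\OO(-r)\to\mathcal E\to\mathcal I_Z$ is nonzero, as $r<n$, and it defines $g$.

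Since $\OO(-r)$ is saturated, $c_2(\mathcal E(r))\ge0$. This reads $r(n-r)\le\deg Z<a(n-a)$, and so $r<a$. Applying Lemma \ref{lem:length} to $g$, we obtain $4r(n-r)\le4\deg Z<n^2-\sum t_q^2$.
\end{proof}

\begin{lemma}\label{lem:log}
Let $C$ be the divisor of a form $g$ with orders $s_q$, and let $e\ge1$. Let $A\in H^0(C\cap W,\OO_C(-e))$, and let $\vartheta$ be a rational section of $\Omega^1(-e)$. Assume that
\begin{itemize}
\item[$\boldsymbol{(i)}$] locally on $W$, the form $\vartheta-A\,dg/g$ is regular for a local lift of $A$;
\item[$\boldsymbol{(ii)}$] $\delta(A/g)$ has order $\ge-s_q-e_q$ at each $q$, where $e_q\ge0$ and $\sum_qe_q^2/(w_1w_2)<e^2$.
\end{itemize}
Then $\vartheta=0$.
\end{lemma}

\begin{proof}
We first work at a point $q$, over $\OO=K[[v_1,v_2]]$. Orders are unchanged if the $v_i$ are replaced by sufficiently close approximations, so we may take them to be rational functions. Give $dv_i$ the weight $w_i$.

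Represent $\delta(A/g)$ by a Laurent polynomial $\Psi$ of order $\ge-s_q-e_q$. This class is killed by $g$, so no monomial of $g\Psi$ has two negative exponents. Thus $g\Psi=A_1-A_2$ with $A_i\in\OO[1/v_i]$ of order $\ge-e_q$. The $A_i$ glue to a function $A'$ on the punctured germ of $C$, with $\delta(A'/g)=\delta(A/g)$. Hence $A-A'$ comes from $\OO$. Adding this element to both $A_i$, we may assume that they lift $A$.

By (i), the form $\vartheta_i=\vartheta-A_i\,dg/g$ has coefficients in $\OO[1/v_i]$. The difference $\vartheta_2-\vartheta_1=\Psi\,dg$ has order $\ge-e_q$. So a term of weight $<-e_q$ in either $\vartheta_i$ occurs in both. Such a term has no negative exponent, which is absurd. We conclude that, for each $i$,
\begin{equation}\label{eq:comb}
\vartheta\text{ is a combination of }\frac{dg}{g},\ \frac{dv_1}{v_1},\ \frac{dv_2}{v_2}\text{ with coefficients in }\OO[1/v_i]\text{ of order}\ge-e_q .
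\end{equation}

Now blow up points over $C\cup Q$ until its preimage $D$ is a simple normal crossing divisor. Suppose $\vartheta\ne0$, and let $\mathcal A\subset\Omega^1(\log D)$ be the saturated invertible subsheaf which $\vartheta$ spans generically. Let $\phi$ be a form of degree $ke$ with order $\ge ke_q$ at every $q$. We claim that $\phi\,\vartheta^{\otimes k}$ is a regular section of $\mathcal A^{\otimes k}$.

It suffices to check this at the generic point of each prime divisor $E$. If $E$ is not contracted to a point of $Q$, it follows from (i). If $E$ is contracted to $q$, choose $i$ for which $\tau=\ord_E(v_i)/w_i$ is minimal. An element of $\OO[1/v_i]$ of order $\ge c$ then has $\ord_E\ge\tau c$. The three forms in \eqref{eq:comb} are logarithmic along $E$, so the claim follows.

Counting conditions on $\phi$, we find
\[
h^0(\mathcal A^{\otimes k})\ge\frac{k^2}{2}\Big(e^2-\sum_q\frac{e_q^2}{w_1w_2}\Big)-O(k).
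\]
Thus $\mathcal A$ is big, contradicting Theorem \ref{thm:BS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CB}]
\emph{Step 1: the generic projection.} Let $\pi=(\pi_{ij})$, with $0\le i\le2$ and $0\le j\le N$, be a matrix of indeterminates. Extend scalars to an algebraic closure $K$ of $\CC(\pi_{ij})$. The derivations $D_{ij}=\partial/\partial\pi_{ij}$ extend to commuting derivations of $K$. They and the $\partial_i=\partial/\partial y_i$ act on the sheaves of homogeneous regular and rational functions on $\PP^2_K$. Hence they act on principal parts and on cohomology, and they commute with $\delta$.

The projection $y=\pi x$ maps $\Sigma$ bijectively onto a set $Q$. It maps the formal surface $z_3=z_4=0$ at $p$ isomorphically onto the formal plane at $q=\pi(p)$. Let $v_1,v_2$ correspond to $z_1,z_2$, and put $\nu_q=\nu_p$. Since $\pi^*v_i-z_i\in(z_3,z_4)$, pulling back by $\pi$ does not decrease orders.

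Let $\mu=\mu_1$. For $h\in R_k$, define $u_h\in H^1(W,\OO(k-n))$ by $u_h(\phi)=\mu(h\,\pi^*\phi)$, and put $u=u_1$. Then $u$ has order $\ge-\nu_q$ at $q$. We have
\begin{equation}\label{eq:radon}
D_{ij}u_h=-\partial_iu_{hx_j},\qquad \sum_j\pi_{ij}u_{hx_j}=y_iu_h .
\end{equation}
The second identity is clear. For the first, note that the residue commutes with $D_{ij}$ and vanishes on $\partial_iH^2_q(\OO(-2))$. This is checked on Laurent monomials in the chart $y_0=1$, using Euler's formula for $\partial_0$. Also $\mu$ commutes with $D_{ij}$, being defined over $\CC$. The identity now follows from the chain rule $D_{ij}\pi^*\phi=\pi^*D_{ij}\phi+x_j\pi^*\partial_i\phi$.

The operator $\partial_1$ is injective on $H^2_q$. So if $u$ were zero, all $u_h$ would vanish by \eqref{eq:radon}, and then $\mu=0$. Thus $u\neq0$, and Lemma \ref{lem:curve} provides a form $g$ of degree $r<a$. Put $T=n-2r\ge2$. By \eqref{eq:unique}, $u=\delta\eta$ for some $\eta\in P_{-n}$ with $g\eta=0$.

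\smallskip
\emph{Step 2: the first identity in \eqref{eq:radon} lifts to $\eta$.} For $m\ge2$ and $\theta\in P_{-m}$ put
\[
M_j\theta=\frac1{m-1}\sum_iy_iD_{ij}\theta\ \in P_{1-m}.
\]
By \eqref{eq:radon} and Euler's formula, $\delta\theta=u_h$ implies $\delta M_j\theta=u_{hx_j}$. We claim that
\begin{equation}\label{eq:lift}
D_{ij}\theta=-\partial_iM_j\theta\qquad\text{for all }i,j
\end{equation}
holds for $\theta=\eta$.

Fix $j$. The element $D_{ij}\eta+\partial_iM_j\eta$ is killed by $\delta$, so it is the principal part of a rational function $B_i$ of degree $-n$. By Euler's formula $\sum y_iB_i$ has no poles. Its degree is negative, so it vanishes. Therefore
\[
\vartheta=-\tfrac12\,g^2\sum_iB_i\,dy_i
\]
is a rational section of $\Omega^1(1-T)$. Both $D_{ij}\eta$ and $M_j\eta$ are killed by $g^2$. Writing locally $M_j\eta=A/g^2$, we find that $\vartheta-A\,dg/g$ is regular on $W$. Moreover $\delta(A/g)=gu_{x_j}$.

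At $p$, write $x_j/\pi^*y_0=\pi^*\phi+\chi$ with $\chi\in(z_3,z_4)$. The first summand contributes nothing to $gu_{x_j}$, since $gu=0$. The second has order at least $w_3\ge w_2$. Hence $gu_{x_j}$ has order at least
\[
-\nu_q+s_q+w_2\ \ge\ -s_q-e_q,\qquad\text{where } e_q=(\nu_q-2s_q-w_2)_+ .
\]
Since $w_2\ge w_1$ and $t_q<T$, we have
\[
\frac{e_q}{\sqrt{w_1w_2}}\le(t_q-1)_+\le\frac{T-1}{T}\,t_q .
\]
So \eqref{eq:t} gives $\sum e_q^2/(w_1w_2)<(T-1)^2$. By Lemma \ref{lem:log} we obtain $\vartheta=0$, which proves the claim.

\smallskip
\emph{Step 3: iteration.} Call $\theta$ \emph{flat} if it is killed by all the operators
\[
L=\partial_{i'}D_{ij}-\partial_iD_{i'j}.
\]
By Step 2, $\eta$ is flat. Let $\theta\in P_{-m}$ be flat, with $m\ge2$. Then
\[
(m-1)\,\partial_iM_j\theta=D_{ij}\theta+\sum_{i'}y_{i'}\partial_{i'}D_{ij}\theta=(1-m)D_{ij}\theta,
\]
so \eqref{eq:lift} holds for $\theta$. Applying any $L$ to \eqref{eq:lift} shows that all $\partial_i$ kill $LM_j\theta$. This element has degree $-m\ne0$, so it vanishes by Euler's formula. Thus $M_j\theta$ is flat.

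Along an irreducible curve, $D_{ij}$ raises the pole order by at most one, while a suitable $\partial_i$ raises every positive pole order by exactly one. By \eqref{eq:lift}, the pole orders of $M_j\theta$ are therefore at most those of $\theta$.

Applying the $M_j$ repeatedly to $\eta$, we obtain for each form $h$ of degree at most $n-1$ a principal part $\eta_h$ with
\begin{equation}\label{eq:etah}
\delta\eta_h=u_h,\qquad g\eta_h=0 .
\end{equation}

\smallskip
\emph{Step 4: the same $g$ works for all $\mu_k$.} By \eqref{eq:small} we have $\nu_p<n\sqrt{w_1w_2}\le nw_2$. So the annihilator $I$ of $\mu$ in $K[[z_1,\dots,z_4]]$ contains $(z_3,z_4)^{n-1}$. It follows that $I+(\pi^*v_1,\pi^*v_2)$ contains $\mathfrak m_p^{n-1}$. By Nakayama's lemma, the dehomogenized forms of degree $n-1$ generate $K[[z]]/I$ over $K[[v_1,v_2]]$. Since $gu_h=0$ for all these forms, we get $(\pi^*g)\mu=0$.

The $\mu_k$ are locally unit multiples of $\mu$, so $(\pi^*g)\mu_k=0$ as well. Inequality \eqref{eq:t} involves only $g$ and the $\nu_q$. Hence Steps 2 and 3 apply to each $\mu_k$ with this $g$. They give principal parts $\eta^{k}$ and $\eta^{k}_h$ satisfying \eqref{eq:etah}.

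\smallskip
\emph{Step 5: leading coefficients.} Choose an irreducible factor $g_0$ of $g$ along which $\eta$ has a pole. Let $\kappa\ge1$ be the largest pole order of the $\eta^k$ along $g_0$, and let $F$ be the fraction field of $K[y]/(g_0)$. For $\theta$ of pole order at most $\kappa$, let $c(\theta)\in F$ be the class of $g_0^\kappa\theta$. Choose $i$ with $\partial_ig_0\ne0$, and set
\[
\zeta_j=-D_{ij}g_0/\partial_ig_0\in F .
\]
Comparing poles of order $\kappa+1$ in \eqref{eq:lift} gives $c(M_j\theta)=\zeta_jc(\theta)$ for flat $\theta$. Hence $c(\eta^k_h)=h(\zeta)\,c(\eta^k)$.

By \eqref{eq:radon} and uniqueness in \eqref{eq:unique}, we have $\sum_j\pi_{i'j}M_j\eta^k=y_{i'}\eta^k$ for all $i'$ and $k$. Some $c(\eta^k)$ is nonzero, so $\pi\zeta=y$ in $F^3$. Thus $\zeta$ is an $F$-point of $\PP^N$ lying over the generic point of the curve $g_0=0$. In particular, it is not a point of $\PP^N(\CC)$.

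Finally, suppose $\sum h_k\mu_k=0$ with $h_k\in R_b$. Then $\sum\eta^k_{h_k}\in P_{-a}$ is killed by $\delta$ and by $g$. Since $r<a$, it is zero. Therefore
\[
\sum_kh_k(\zeta)\,c(\eta^k)=0 .
\]
So the vectors in the statement fail to span at $\zeta$. The locus where they fail to span is closed and defined over $\CC$. As it contains $\zeta$, it is infinite.
\end{proof}

\section{Applications}\label{sec:appl}

\begin{proof}[Proof of Theorem A]
The hypothesis forces $d\ge2$. Put $a=d-1$ and $b=d-1+\sigma$. Let $\Sigma$ be the set of points where $\OO_{X,p}$ is not a UFD, and suppose that some Weil divisor $S$ is not Cartier. It is Cartier at the finitely many points of $\Sing X\setminus\Sigma$, so after a linear equivalence it avoids them.

By Proposition \ref{prop:lambda}, the functional $\lambda=\sum_{p\in\Sigma}\lambda_p$ is nonzero, is killed by $\mathcal J$, and vanishes on $H^0(Y,\mathcal L)$. Choose admissible data such that the numbers $\nu_p=2-w_3-w_4$ satisfy \eqref{eq:small}. By Proposition \ref{prop:order}, $\lambda_p$ vanishes on germs of order greater than $\nu_p-w_1-w_2$. We derive a contradiction from Theorem \ref{thm:CB}.

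Assume first that $Y$ is a complete intersection. Then $\mathcal L=\OO_Y(a+b-3)$, and we take $l=1$ and $\mu_1=\lambda$. This dependence is killed by the equations of $Y$, whose degrees are at most $\sigma+1\le b$. It is also killed by the maximal minors of the Jacobian matrix of the equations of $X$, which have degree $b$ and lie in $\mathcal J$. By Euler's formula, a common zero of all these forms lies on $X$, and hence in $\Sing X$. So the forms of degree $b$ killing $\lambda$ have finitely many common zeros, a contradiction.

Now let $Y$ be any other fourfold, so that $a=b=d-1$. By Kodaira vanishing, $\mathcal M=\omega_Y(5)$ is $0$-regular. It is thus globally generated, and $H^0(\mathcal M)\otimes R_b\to H^0(\mathcal M(b))$ is onto. Moreover the kernel $\mathcal K$ of $H^0(\mathcal M)\otimes\OO_{\PP^N}\to\mathcal M$ is $1$-regular, so $\mathcal K(b)$ is globally generated.

Choose a basis $s_1,\dots,s_l$ of $H^0(\mathcal M)$ whose members vanish nowhere on $\Sigma$, and put $\mu_k=\lambda(s_k\,\cdot)$. These dependences have degree $2d-5$ and satisfy the assumptions of Theorem \ref{thm:CB}. We have $\sum h_k\mu_k=0$ whenever $\sum h_ks_k$ is a section of $\mathcal J\mathcal M(b)$.

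Let $x\notin\Sing X$. The relations given by sections of $\mathcal K(b)$ span the kernel of $\CC^l\to\mathcal M|_x$. If $x\notin Y$, this is all of $\CC^l$. If $x\in Y$, it is a hyperplane, and we need one section of $\mathcal J\mathcal M(b)$ not vanishing at $x$. View the equation $G$ of $X$ as a function on the punctured cone over $Y$. For general linear forms $l_1,\dots,l_4$, the $5$-form $dG\wedge dl_1\wedge\dots\wedge dl_4$ is such a section of $\omega_Y(d+4)=\mathcal M(b)$. So the relations span $\CC^l$ outside a finite set, again a contradiction.
\end{proof}

Theorem B and Theorem C(i) follow from Theorem A and the next result.

\begin{proposition}\label{prop:weights}
Every isolated singular point has $w(p)\le\ell_p^2<\infty$. The weights of a semi-quasihomogeneous point are admissible.
\end{proposition}

\begin{proof}
The ideal $\mathcal J_p$ contains a power of the maximal ideal, so $\ell_p$ is finite. Take a rational $\ell>\ell_p$ and put $w_i=1/(\ell+1)$ for all $i$. Then \eqref{eq:adm} is the inequality $|\nabla f|\ge c|z|^\ell$, and $(2-w_3-w_4)^2/(4w_1w_2)=\ell^2$.

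Now let $f=f^0+f'$, where $f^0$ is weighted homogeneous of degree $1$ with an isolated critical point and $f'$ has order greater than $1$. By homogeneity and compactness of $\{\rho=1\}$, we have $\max_i\rho^{w_i}|f^0_i|\ge c\rho$ everywhere. On the other hand $\rho^{w_i}|f'_i|=o(\rho)$.
\end{proof}

\begin{example}
For the simple singularities $A_k$, $D_k$ and $E_7$ we obtain
\[
w(A_k)\le\frac{k+1}{2},\qquad w(D_k)\le\frac{(k-1)^2}{2(k-2)},\qquad w(E_7)\le\frac{27}{8}.
\]
The point $z_1^{km}+z_2^m+z_3^m+z_4^m=0$ has weight at most $k(m-1)^2$, whereas its Tjurina number is $(km-1)(m-1)^3$. A hypersurface in $\PP^4$ whose singular points are all of this kind is factorial if $\sum k_p(m_p-1)^2<(d-1)^2$.
\end{example}

\section{Non-factorial examples}\label{sec:ex}

We modify the hypersurfaces containing a plane that were used in \cite{Ch} and \cite{PRS}.

\begin{proof}[Proof of Theorem C(ii)]
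Let $\Phi,\Psi$ be general forms in $x_2,x_3,x_4$ of degrees $(d-1)/\alpha$ and $(d-1)/\beta$. Let $G$ be a general form of degree $d$ in the ideal $(x_0,x_1)^m$; note that $m\le\beta+1\le d$. Consider
\[
X=\{x_0\Phi^\alpha+x_1\Psi^\beta+G=0\}\subset\PP^4 .
\]
By Bertini's theorem, $X$ is smooth outside the plane $x_0=x_1=0$. On this plane it is singular exactly at the $(d-1)^2/(\alpha\beta)$ points where $\Phi=\Psi=0$. It is not factorial, because the degree of a plane is not divisible by $d$.

At a singular point use the coordinates $(z_1,\dots,z_4)=(\Phi,\Psi,x_0,x_1)$, with weights
\[
\frac{m-1}{m\alpha}\le\frac{m-1}{m\beta}\le\frac1m=\frac1m .
\]
The principal part is $z_3z_1^\alpha+z_4z_2^\beta+P(z_3,z_4)$, where $P$ is a general binary form of degree $m$. It has an isolated critical point, since this is so for $P=z_3^m+z_4^m$. The multiplicity is $m$, and Proposition \ref{prop:weights} gives $w(p)\le\alpha\beta$. By Theorem A the weights add up to at least $(d-1)^2$, so equality holds at every point.
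\end{proof}

\begin{example}
Koll\'ar's quartic (see \cite[Section 5]{PRS}) is a general linear combination of
\[
x_0^4,\quad x_1^4,\quad (x_4^2x_3+x_2^3)x_0,\quad x_3^3x_1,\quad x_4^2x_1^2 .
\]
It contains a plane, and its only singular point is the origin of the chart $x_4=1$. Put $t=x_3+x_2^3$. Give $x_2$ the weight $1/18$, and $x_0,x_1,t$ the weight $1/2$. The principal part is a general combination of $x_0t$, $x_1^2$ and $x_1x_2^9$, so $w(p)\le9$. By Theorem A, $w(p)=9=(d-1)^2$.
\end{example}

\begin{example}
Let $Y\subset\PP^5$ be a general hypersurface of degree $k$, and let $X$ be cut out by $x_0x_1=x_2x_3$. Then $X$ has degree $2k$ and contains a surface of degree $k$, so it is not factorial. Its singularities are $k=(d-1)(d-1+\sigma)$ nodes, so the bound of Theorem A is attained.

For arbitrary multidegree, a general complete intersection threefold containing a plane has
\[
(d-1)(d-1+\sigma)+\sum_{1\le i\le j\le c}(d_i-1)(d_j-1)
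\]
nodes (see \cite{CR}). This exceeds our bound by a constant independent of $d$. For nodal threefolds, and under the assumptions of \cite{Kl}, this larger number is the true threshold.
\end{example}

All the examples above have $w_3=w_4$. Suppose, more generally, that $X\subset\PP^4$ has semi-quasihomogeneous singularities and contains a plane which is given by $z_3=z_4=0$ at each of them. B\'ezout's theorem on the plane then gives $\sum_p(1-w_3)(1-w_4)/(w_1w_2)=(d-1)^2$. This suggests a question that we have not been able to answer.

\begin{question}
In Theorem C(i), can $(2-w_3-w_4)^2/4$ be replaced by $(1-w_3)(1-w_4)$?
\end{question}

The two numbers agree when $w_3=w_4$, and their ratio is less than $9/8$ whenever $w_4\le1/2$.

\end{document}
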